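\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pred}{\hat{\imath}}
\newcommand{\Pm}{\mathrm{Pm}}
\newcommand{\occ}{\mathrm{occ}}

\title{A Short Analysis of Impartial Selection with Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An impartial mechanism selects agents on the basis of their nominations for one another, without letting any agent affect its own chance of selection.
Cembrano, Fischer, and Klimm (NeurIPS 2025) gave such a mechanism that selects $k$ agents with the help of a prediction, and whose consistency and robustness tend to $1$ and $1-\frac1e$ as $k$ grows.
We give a self-contained proof of their theorem in about one page.
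It replaces their analysis of correlated events by linearity of expectation, and yields a strictly better robustness guarantee for every $k\geq 3$.
A separate short argument recovers their guarantee for selecting one agent by plurality voting.
\end{abstract}

\section{Introduction}

When a group elects a committee from among its own members, every voter is also a candidate.
A member who wants a seat may then prefer not to nominate a deserving rival.
A mechanism is \emph{impartial} if it removes this incentive, in the sense that nobody's nominations affect their own probability of being selected.
The price is that the selected members cannot always be those with the most nominations.

Cembrano, Fischer, and Klimm~\cite{cfk25} asked how far this price can be lowered by a prediction of the best committee.
They measured a mechanism by the fraction of the optimal number of nominations it guarantees when the prediction is right, its \emph{consistency}, and when the prediction is arbitrary, its \emph{robustness}.
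Their main theorem~\cite[Theorem~5.2]{cfk25} concerns the $\rho$-partition mechanism, which splits the agents at random into $k$ sets, each containing one predicted agent, and selects one agent per set.
It states that for $\rho\in[\frac12,1]$ this mechanism is impartial, $\bigl(1-\frac{1-\rho}{k}\bigr)$-consistent, and $\bigl(1-\frac{2\rho}{k+1}\bigr)\gamma_k$-robust, where
\[
  \gamma_k = 1-\Bigl(1-\frac1k\Bigr)^k .
\]

\paragraph{Our Results.}
We give a short proof of this theorem, with the stronger robustness guarantee $\gamma_k-\frac{\rho}{k}$ (Theorem~\ref{thm:main}).
The complete argument, including the facts it needs about the underlying permutation mechanism, consists of Appendices~\ref{app:perm} and~\ref{app:main}.

The mechanism can fall short of the optimum for two reasons: several optimal agents may land in the same set, and some nominations within a set are ignored.
The proof in~\cite{cfk25}, which is the only earlier one we know of, samples an optimal agent from each set and bounds the second loss conditional on that sample.
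This leads to five cases and four auxiliary claims, among them an exact evaluation of binomial sums and a monotonicity property of the resulting expression.
We bound the two losses separately and add them, so their correlation never has to be considered.
The first is at most a fraction $1-\gamma_k$ of the optimum, by a count of occupied sets.
The second is at most a fraction $\frac{\rho}{k}$, because no nomination is ignored with a larger probability.

Independently of this, we shorten the proof of the other result highlighted in~\cite{cfk25}, that $1$-consistency and $\frac12$-robustness can be achieved together when one agent is selected by plurality voting.
We obtain the same bound for every maximum number of nominations (Theorem~\ref{thm:plurality}).

\paragraph{Related Work.}
Impartial selection goes back to Holzman and Moulin~\cite{hm13} and to Alon et al.~\cite{afpt11}, who already used random partitions.
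Fischer and Klimm~\cite{fk15} introduced the permutation mechanism, and Bousquet et al.~\cite{bnv14} observed that it maximizes the number of nominations from earlier agents.
Bjelde et al.~\cite{bfk17} ran this mechanism within each set of a random partition, which is the construction that Cembrano et al.~\cite{cfk25} adapted to predictions.
For plurality voting, Cembrano et al.~\cite{cfk23} analyzed the permutation mechanism by exchanging an optimal agent with one of its nominators.
We reuse this exchange, together with a threshold argument in the spirit of~\cite{fk15}.

Our bound on the first loss is of a kind familiar from contention resolution~\cite{fv10} and the correlation gap~\cite{adsy10}.
Decomposing weights into level sets is standard in that area; see, for example, Yan~\cite{yan11}.
We claim no novelty for these tools, and prove directly everything we need.

\section{Preliminaries}

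We keep the model of~\cite{cfk25}.
Nominations form a directed graph $G=([n],E)$ without loops or parallel edges, where $[n]=\{1,\dots,n\}$.
The indegree of a vertex $v$ is $\delta^-(v)$, and $\delta^-(U)=\sum_{v\in U}\delta^-(v)$ for $U\subseteq[n]$.
For $k\in[n]$, let $\Delta_k$ be the maximum of $\delta^-(U)$ over sets of size $k$, and let $\Delta=\Delta_1$.
In a \emph{plurality graph}, every outdegree equals one.

A $k$-selection mechanism with predictions receives $G$ and a set $\hat S$ of $k$ \emph{predicted} vertices, and returns a random set $S$ of at most $k$ vertices.
It is \emph{impartial} if, for every vertex $v$, changing the outgoing edges of $v$ leaves the probability of $v\in S$ unchanged.
It is \emph{$\alpha$-consistent} if $\E[\delta^-(S)]\geq\alpha\Delta_k$ on all inputs with $\delta^-(\hat S)=\Delta_k$, and \emph{$\beta$-robust} if $\E[\delta^-(S)]\geq\beta\Delta_k$ on all inputs.
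We use the conventions $\max\emptyset=0$ and $0^0=1$.

\section{Selecting a Single Vertex}\label{sec:one}

Both results concern mechanisms built from the \emph{permutation mechanism} $\Pm(G,A,x)$, which selects one vertex of a nonempty set $A\subseteq[n]$.
It orders the vertices $v\in A$ by increasing value of given numbers $x_v\in[0,1]$, with ties broken by index.
Call an edge $(u,v)$ \emph{hidden} if $u,v\in A$ and $u$ comes after $v$.
The \emph{score} $\sigma(v)$ of $v\in A$ is the number of its incoming edges that are not hidden.
The mechanism makes the first vertex its candidate and then scans the others in order.
A vertex $v$ replaces the current candidate $c$ if and only if
\[
  \sigma(v)-\mathbf{1}_{(c,v)\in E}\geq\sigma(c).
\]
The last candidate is selected.
The following properties are known; Appendix~\ref{app:perm} contains a proof.

\begin{lemma}[\cite{fk15,bnv14,bfk17}]\label{lem:perm}
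Fix $A$ and $x$.
\begin{enumerate}
\item[(i)] The vertex $\Pm(G,A,x)$ has maximum score in $A$. In particular, its indegree is at least $\sigma(v)$ for every $v\in A$.
\item[(ii)] Whether a vertex is selected does not depend on its outgoing edges.
\end{enumerate}
\end{lemma}

\paragraph{Plurality Voting.}
Given a predicted vertex $\pred$, the \emph{$1$-permutation mechanism} runs the permutation mechanism on $A=[n]$, with $\pred$ last and the other vertices in uniformly random order.
The following result is not used in Section~\ref{sec:k}.

\begin{theorem}[{\cite[Theorem~3.3]{cfk25}}]\label{thm:plurality}
For $\Delta\geq2$, let
\[
  \beta(\Delta)=1-\frac{1}{\Delta^2}\biggl\lfloor\frac{(\Delta+1)^2}{4}\biggr\rfloor
  =\begin{cases}
    \frac{3\Delta-2}{4\Delta} & \text{for even }\Delta,\\[2pt]
    \frac{3\Delta^2-2\Delta-1}{4\Delta^2} & \text{for odd }\Delta.
  \end{cases}
\]
The $1$-permutation mechanism is impartial and $1$-consistent, and its robustness on plurality graphs of maximum indegree $\Delta$ is at least $\beta(\Delta)$.
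This bound increases with $\Delta$, and the mechanism is $\frac12$-robust on all plurality graphs.
\end{theorem}

The proof, in Appendix~\ref{app:plurality}, moves an optimal vertex past its in-neighbors one at a time.
Its score rises at each step while no other score does, so a single threshold determines when it has the unique maximum score.

\section{Selecting $k$ Vertices}\label{sec:k}

Let $\hat S=\{\pred_1,\dots,\pred_k\}$.
The \emph{$\rho$-partition mechanism} of~\cite{cfk25} forms sets $A_1,\dots,A_k$ as follows.
Each predicted vertex $\pred_j$ is placed in $A_j$ and receives $x_{\pred_j}=\rho$.
Every other vertex $v$ is placed in a uniformly random set and receives a uniformly random $x_v\in[0,1]$, all choices being independent.
The output is
\[
  S=\{\Pm(G,A_j,x): j\in[k]\}.
\]

\begin{theorem}\label{thm:main}
Let $k\geq1$ and $\rho\in[\frac12,1]$.
Then the $\rho$-partition mechanism is impartial, has consistency at least $1-\frac{1-\rho}{k}$, and has robustness at least
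\[
  \gamma_k-\frac{\rho}{k}\;\geq\;\Bigl(1-\frac{2\rho}{k+1}\Bigr)\gamma_k .
\]
The displayed inequality is strict for $k\geq3$.
\end{theorem}

The right-hand side is the guarantee of~\cite[Theorem~5.2]{cfk25}.
For $k=3$, it improves from $\frac{19}{36}\approx0.528$ to $\frac{29}{54}\approx0.537$ when $\rho=\frac12$, and from $\frac{19}{54}\approx0.352$ to $\frac{10}{27}\approx0.370$ when $\rho=1$.

The proof is in Appendix~\ref{app:main}, and its idea is as follows.
Fix an optimal set $T$.
If no edges were hidden, each $A_j$ would contribute at least the largest indegree in $T\cap A_j$.
Summing these maxima amounts to counting, for each $r\geq1$, the sets that contain a vertex of $T$ with indegree at least $r$.
Any $t\leq k$ vertices occupy at least $\gamma_kt$ sets in expectation, and keeping the predicted vertices apart only helps.
The expected sum is therefore at least $\gamma_k\Delta_k$.
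We then subtract \emph{all} hidden edges into $T$, whether or not they affect the outcome.
This overcounting removes the need for conditioning, and it costs at most $\frac{\rho}{k}\Delta_k$.

\section{Discussion}

The term $\gamma_k$ cannot be improved for this mechanism.
If $G$ consists of $k$ disjoint edges whose heads are not predicted, then $\delta^-(S)$ is at most the number of sets containing a head, which has expectation $\gamma_k\Delta_k$.
The exact robustness thus lies between $\gamma_k-\frac{\rho}{k}$ and $\gamma_k$, and we do not determine it.

Using the best optimal vertex of each set, rather than a random one, does more than shorten the proof.
The last step of~\cite[Appendix~C.2]{cfk25} treats the vertex sampled from $T\cap A_j$ as uniformly distributed on $T$.
However, if exactly one vertex of $T$ is not predicted, it is sampled from its set with probability $\frac{k+1}{2k}$, while each of the others is sampled with probability $1-\frac{1}{2k}$.
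These values differ for $k\geq3$, so that step appears to need a further argument.
Our proof makes no use of it and confirms the theorem as stated.

\appendix

\section{Proofs Deferred from Section~\ref{sec:one}}

\subsection{Proof of Lemma~\ref{lem:perm}}\label{app:perm}

(i) If $v$ replaces $c$, then $\sigma(v)\geq\sigma(c)$.
If it does not, then $\sigma(v)-1<\sigma(c)$, and so $\sigma(v)\leq\sigma(c)$ because scores are integers.
Hence the candidate always has maximum score among the vertices scanned so far.
The second assertion follows because a score never exceeds the indegree.

(ii) Vertices outside $A$ are never selected.
A vertex $u\in A$ is selected exactly when it becomes the candidate at its turn and is not replaced afterwards.
Its outgoing edges count neither towards $\sigma(u)$ nor towards the score of an earlier vertex, so they do not affect whether it becomes the candidate.
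While $u$ is the candidate, each test compares $\sigma(u)$ with $\sigma(v)-\mathbf{1}_{(u,v)\in E}$ for a later vertex $v$, and neither quantity depends on these edges.\qed

\subsection{Proof of Theorem~\ref{thm:plurality}}\label{app:plurality}

The order is drawn independently of the edges, and $\sigma(\pred)=\delta^-(\pred)$.
Lemma~\ref{lem:perm} thus gives impartiality and $1$-consistency.

For robustness, let $v$ have indegree $\Delta\geq2$; by consistency we may assume $v\neq\pred$.
Let $N$ be the set of in-neighbors of $v$ other than $\pred$, and let $m=|N|\geq\Delta-1$.
Condition on the places in the order of all vertices outside $N\cup\{v\}$ and on the relative order of $N$.
This leaves $m+1$ equally likely orders $\pi^0,\dots,\pi^m$, where in $\pi^s$ exactly $s$ vertices of $N$ precede $v$, so that $\sigma(v)=s$.
Let $M_s$ be the largest score in $\pi^s$ of a vertex other than $v$.

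The order $\pi^{s-1}$ arises from $\pi^s$ by exchanging $v$ with the nearest earlier vertex $u\in N$.
In this exchange, each vertex other than $v$ keeps all its predecessors except possibly $u$, and the only outgoing edge of $u$ goes to $v$.
Hence $M_0\geq M_1\geq\dots\geq M_m$.

Let $r$ be the largest index with $M_r\geq r$, which exists since $M_0\geq0$.
By Lemma~\ref{lem:perm}(i), the mechanism selects $v$ when $s>r$, and a vertex of indegree at least $M_s\geq M_r\geq r$ when $s\leq r$.
The conditional expectation of the selected indegree is therefore at least
\[
  \Delta-\frac{(r+1)(\Delta-r)}{m+1}
  \geq\Delta-\frac1\Delta\biggl\lfloor\frac{(\Delta+1)^2}{4}\biggr\rfloor
  =\beta(\Delta)\,\Delta,
\]
because $r+1$ and $\Delta-r$ are integers with sum $\Delta+1$.
Averaging removes the conditioning.

Finally, $\beta(\Delta)=\frac34-\frac1{2\Delta}-\frac{\mathbf{1}_{\Delta\text{ odd}}}{4\Delta^2}$, so
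$\beta(\Delta+1)-\beta(\Delta)\geq\frac{1}{2\Delta(\Delta+1)}-\frac{1}{4(\Delta+1)^2}>0$.
The last claim follows since $\beta(2)=\frac12$, and since every vertex of a plurality graph with $\Delta=1$ is optimal.\qed

\section{Proofs Deferred from Section~\ref{sec:k}}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

For $U\subseteq[n]$, let $\occ(U)$ be the number of sets $A_j$ that meet $U$, and let $h(U)$ be the number of hidden edges with head in $U$.
Scores and hidden edges always refer to the set containing the vertex in question.

\begin{lemma}\label{lem:occ}
If $|U|\leq k$, then $\E[\occ(U)]\geq\gamma_k|U|$.
\end{lemma}

\begin{proof}
Let $q=1-\frac1k$, $t=|U|$, and $a=|U\cap\hat S|$.
The predicted vertices of $U$ occupy $a$ sets, and each of the other $k-a$ sets misses $U$ with probability $q^{t-a}$.
Thus
\[
  k-\E[\occ(U)]=(k-a)\,q^{t-a}\leq kq^t\leq(k-t)+tq^k=k-\gamma_kt .
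\]
The first inequality is Bernoulli's inequality $1-\frac ak\leq q^a$.
The second is the inequality of arithmetic and geometric means, applied to $k-t$ copies of $1$ and $t$ copies of $q^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The partition and $x$ are drawn independently of the edges, so the mechanism is impartial by Lemma~\ref{lem:perm}(ii).

An edge between two predicted vertices is never hidden.
The ends of any other edge $(u,v)$ share a set with probability $\frac1k$.
Independently of this, $x_u>x_v$ holds with probability $1-\rho$ if $v\in\hat S$, with probability $\rho$ if $u\in\hat S$, and with probability $\frac12$ otherwise; ties have probability zero.
As $\rho\geq\frac12$, summing over edges gives
\begin{equation}\label{eq:hidden}
  \E[h(\hat S)]\leq\frac{1-\rho}{k}\,\delta^-(\hat S)
  \qquad\text{and}\qquad
  \E[h(U)]\leq\frac{\rho}{k}\,\delta^-(U)\quad\text{for every fixed }U\subseteq[n].
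\end{equation}
By Lemma~\ref{lem:perm}(i), $\delta^-(S)\geq\sum_j\sigma(\pred_j)=\delta^-(\hat S)-h(\hat S)$.
Taking expectations proves consistency.

For robustness, fix a set $T$ of $k$ vertices with $\delta^-(T)=\Delta_k$.
For integers $r\geq1$, let $T_r=\{v\in T:\delta^-(v)\geq r\}$, so that $\sum_{r\geq1}|T_r|=\Delta_k$.
By Lemma~\ref{lem:perm}(i), for every outcome of the random choices,
\[
  \delta^-(S)\geq\sum_{j=1}^k\,\max_{v\in T\cap A_j}\sigma(v)
  \geq\Biggl(\sum_{j=1}^k\,\max_{v\in T\cap A_j}\delta^-(v)\Biggr)-h(T)
  =\Biggl(\sum_{r\geq1}\occ(T_r)\Biggr)-h(T).
\]
The equality holds because the largest indegree in $T\cap A_j$ is the number of $r\geq1$ for which $A_j$ meets $T_r$.
Taking expectations and applying Lemma~\ref{lem:occ} and~\eqref{eq:hidden}, we obtain
\[
  \E[\delta^-(S)]\geq\gamma_k\sum_{r\geq1}|T_r|-\frac{\rho}{k}\,\Delta_k
  =\Bigl(\gamma_k-\frac{\rho}{k}\Bigr)\Delta_k .
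\]

It remains to compare the two guarantees.
The number $\gamma_k$ is the probability of a union of $k$ independent events of probability $\frac1k$ each.
Truncating inclusion--exclusion after two terms gives $\gamma_k\geq1-\binom k2\frac1{k^2}=\frac{k+1}{2k}$, which is equivalent to $\frac{\rho}{k}\leq\frac{2\rho}{k+1}\gamma_k$.
For $k\geq3$ the inequality is strict, since three of the events occur together with positive probability.
\end{proof}

\end{document}
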